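\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{A Short Proof of Shook's Theorem on\\ Maximally Edge-Connected Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple graph is maximally edge-connected when its edge-connectivity equals its minimum degree. Edmonds determined in 1964 which degree sequences have such a realization. Shook strengthened this by showing that it is enough to rearrange the edges of one spanning subgraph $Z_0$. This remains true when the edges of a second subgraph $F$, with $\Delta(F)<\delta(Z_0)$, must be kept but do not count toward the connectivity or the minimum degree. We give a short, self-contained proof of Shook's theorem in its full generality. One uncrossing argument selects the vertices at which edges are exchanged, and one degree count replaces the case analysis of the original proof.
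\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple, and our terminology follows Diestel \cite{Diestel2016}. We write $N_G(v)$ for the set of neighbors of a vertex $v$ in a graph $G$. The minimum degree, maximum degree, and edge-connectivity of $G$ are $\delta(G)$, $\Delta(G)$, and $\lambda(G)$. We always have $\lambda(G)\leq\delta(G)$, and $G$ is \emph{maximally edge-connected} when equality holds.

A \emph{realization} of a sequence $(d_1,\ldots,d_n)$ is a graph on $V=\{v_1,\ldots,v_n\}$ in which each $v_i$ has degree $d_i$. A sequence that has a realization is \emph{graphic}. Given graphs $G_0$ and $K$ on $V$, the set $\mathcal{R}(G_0,K)$ consists of the graphs on $V$ that contain $K$ and have the same degree as $G_0$ at every vertex.

Hellwig and Volkmann \cite{Hellwig2008} survey conditions that force a graph to be maximally edge-connected. If one asks only that some realization of a sequence be highly edge-connected, then a theorem of Edmonds gives the complete answer.

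\begin{theorem}[\cite{Edmonds1964}]\label{thm:Edmonds}
Let $k\geq 1$. A graphic sequence $(d_1,\ldots,d_n)$ has a $k$-edge-connected realization exactly when every $d_i$ is at least $k$ and $\sum_{i=1}^n d_i\geq 2(n-1)$.
\end{theorem}

Wang and Kleitman \cite{Wang1974} gave a constructive proof. There are also versions for uniform hypergraphs \cite{Gu2013} and for super edge-connected graphs \cite{Tian2014}. Shook showed that most of a given realization can be left in place.

\begin{theorem}[{\cite[Theorem 2]{Shook2024}}]\label{thm:main}
Let $F$ and $Z_0$ be edge-disjoint spanning subgraphs of a graph $G_0=(V,E)$ with $\delta(Z_0)>\Delta(F)$. If $\delta(G_0)=1$, assume also that $|E(Z_0)|\geq |V|-1$. Then $G-E(F)$ is maximally edge-connected for some $G\in\mathcal{R}(G_0,G_0-E(Z_0))$.
\end{theorem}

The sufficiency in Theorem~\ref{thm:Edmonds} is the case where $Z_0=G_0$ and $F$ has no edges.

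Our contribution is a simpler proof of Theorem~\ref{thm:main}. The only earlier proof we know is Shook's, and our comparisons refer to its arXiv version. That proof uses two lemmas and nine claims. It shows that in a counterexample $\delta(G-E(F))$ is odd and $F$ has an edge, reduces to $\delta(G-E(F))=3$, and then analyzes the cases $\Delta(F)=2$ and $\Delta(F)=1$. The proof below uses one lemma and two claims, and it relies on no earlier result about realizations. It makes no case distinction on parity or on $\Delta(F)$, and minimum degree three plays no special role.

\subsection{Kundu's $k$-factor Theorem}
We recall one of Shook's applications, which shows the use of keeping $G_0-E(Z_0)$ fixed. A \emph{$(k_1,\ldots,k_n)$-factor} is a spanning subgraph in which each $v_i$ has degree $k_i$.

\begin{theorem}[\cite{Kundu1974}]\label{thm:Kundu}
Let $k\geq 0$ and $k_1,\ldots,k_n\in\{k,k+1\}$. If $(d_1,\ldots,d_n)$ and $(d_1-k_1,\ldots,d_n-k_n)$ are graphic, then the first sequence has a realization with a $(k_1,\ldots,k_n)$-factor.
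\end{theorem}

When $k\geq1$ and every $d_i\geq 2$, this realization can be taken to be maximally edge-connected \cite{Shook2024}. Indeed, we may apply Theorem~\ref{thm:main} with Kundu's realization as $G_0$, its factor as $Z_0$, and $F$ edgeless. The edges of $G$ outside $G_0-E(Z_0)$ again form a $(k_1,\ldots,k_n)$-factor.

\section{Proofs}
Let $H$ be a graph on $V$ with $\delta(H)=k$. For $X\subseteq V$, we write $\overline{X}=V-X$, and $H[X]$ is the subgraph induced by $X$. The number of edges between disjoint sets $X$ and $Y$ is $e_H(X,Y)$. For $X\subseteq V$ and $T\subseteq A\subseteq V$, we abbreviate
\[d(X)=e_H(X,\overline{X})\qquad\text{and}\qquad d_A(T)=e_H(T,A-T).\]
As in \cite{Shook2024}, a nonempty set $A\subsetneq V$ is \emph{weak} if $d(A)<k$, and an inclusion-minimal weak set is \emph{critically weak}. Thus $H$ is maximally edge-connected if and only if it has no weak set.

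We will use the standard inequality
\begin{equation}\label{eq:uncross}
d_A(S-T)+d_A(T-S)\leq d_A(S)+d_A(T)\qquad\text{for } S,T\subseteq A.
\end{equation}
It holds because the right side exceeds the left by exactly $2e_H(S\cap T,A-(S\cup T))$.

The non-strict bound in the next lemma appears in \cite[Lemma 1]{Shook2024}, and the count that produces a vertex with no neighbor outside $A$ is classical (see \cite{Dankelmann2000,Goldsmith1978}). The new point is that a good choice of this vertex makes the bound strict on the sets we need.

\begin{lemma}\label{lem:vertex}
Let $A$ be a critically weak set in a graph $H$ with $\delta(H)=k$, and let $u\in A$ have a neighbor in $\overline{A}$. Every nonempty $T\subsetneq A$ satisfies
\begin{equation}\label{eq:half}
d_A(T)\geq\frac{k+1}{2}.
\end{equation}
Moreover, there is a vertex $a\in A$ with $N_H(a)\subseteq A$ such that \eqref{eq:half} is strict whenever $\{u\}\subsetneq T\subseteq A-\{a\}$.
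\end{lemma}
\begin{proof}
If $T$ is a nonempty proper subset of $A$, then neither $T$ nor $A-T$ is weak. Hence
\begin{equation}\label{eq:split}
2d_A(T)=d(T)+d(A-T)-d(A)\geq d(T)+1\geq k+1,
\end{equation}
which is \eqref{eq:half}.

Let $S$ be a smallest set with $\{u\}\subsetneq S\subseteq A$ and $d_A(S)\leq (k+1)/2$. One exists because $A$ qualifies, as no single vertex is weak. We have $d(S)\leq k$, by \eqref{eq:split} if $S\neq A$ and by the weakness of $A$ otherwise. Each vertex of $S$ has at least $k-|S|+1$ neighbors outside $S$, so $|S|(k-|S|+1)\leq k$. This says $(|S|-1)(|S|-k)\geq0$. Therefore $|S|\geq k>d(A)$, and some $a\in S$ has no neighbor in $\overline{A}$.

Suppose that $\{u\}\subsetneq T\subseteq A-\{a\}$ and $d_A(T)=(k+1)/2$. The set $S-T$ contains $a$, and since $|T|\geq|S|$, the set $T-S$ is also nonempty. These are disjoint subsets of $A-\{u\}$. So neither is weak, and together they send at most $d(A)-1\leq k-2$ edges to $\overline{A}$. Now \eqref{eq:uncross} gives the contradiction
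\[2k\leq d(S-T)+d(T-S)\leq d_A(S)+d_A(T)+k-2\leq 2k-1.\qedhere\]
\end{proof}

Let $xx'$ and $yy'$ be disjoint edges such that $xy'$ and $yx'$ are non-edges. The \emph{edge-exchange} in Figure~\ref{fig:exchange} replaces the first two by the last two, and it preserves every degree. The cycle $xx'yy'x$ meets each cut an even number of times. Hence the exchange lowers $d(X)$ only if the cut contains both old edges and neither new one. In that case $X$ separates $\{x,y'\}$ from $\{x',y\}$, and $d(X)$ falls by exactly two.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) -- (0,1.5);
\draw (3,0) -- (3,1.5);
\draw[dashed] (0,1.5) -- (3,1.5);
\draw[dashed] (0,0) -- (3,0);
\fill (0,1.5) circle (.09) node[left=3pt] {$x$};
\fill (0,0) circle (.09) node[left=3pt] {$x'$};
\fill (3,1.5) circle (.09) node[right=3pt] {$y'$};
\fill (3,0) circle (.09) node[right=3pt] {$y$};
\end{tikzpicture}
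\caption{The solid edges are removed and the dashed edges are added.}
\label{fig:exchange}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:main}}
We keep the plan of Edmonds \cite{Edmonds1964} and Shook \cite{Shook2024}, which is to connect the graph and then remove weak sets by edge-exchanges. Claim~\ref{cl:connected} is essentially Shook's first claim. From Shook we also take the use of two disjoint critically weak sets, and the observation that a path between them can supply one more edge of a cut. A smallest set much like the $S$ above occurs in that proof as well. The saving comes from the vertex given by Lemma~\ref{lem:vertex}. It lets us name in advance, separately in each of the two sets, ordered pairs that are safe to exchange.

\begin{proof}
For $G\in\mathcal{R}(G_0,G_0-E(Z_0))$, put $H=G-E(F)$ and $Z=G-E(G_0-E(Z_0))$. Then $Z$ is a spanning subgraph of $H$ with the same degrees as $Z_0$. Also $k=\delta(H)\geq1$ does not depend on $G$. Since $\delta(Z)>\Delta(F)$,
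\begin{equation}\label{eq:room}
N_Z(p)-N_F(q)\neq\emptyset\qquad\text{for all }p,q\in V.
\end{equation}
Exchanging two edges of $Z$ for two non-edges of $G$ gives another member of $\mathcal{R}(G_0,G_0-E(Z_0))$. Select $G$ so that
\begin{enumerate}[label=(C\arabic*),ref=(C\arabic*)]
\item\label{C1} $H$ has as few components as possible, and
\item\label{C2} subject to \ref{C1}, the sum of $k-d(X)$ over all weak sets $X$ of $H$ is as small as possible.
\end{enumerate}

\begin{claim}\label{cl:connected}
$H$ is connected.
\end{claim}
\begin{proof}
Suppose not. We first find an edge $xx'$ of $Z$ that lies on a cycle of $H$. If $k=1$, then $\Delta(F)<\delta(Z)=1$, so $F$ is edgeless and $\delta(G_0)=1$. Then $Z$ is a disconnected graph with at least $|V|-1$ edges, and it contains a cycle. If $k\geq2$, let $x$ be an end of a longest path in $H$. It has at least two neighbors, all on the path. So every edge of $H$ at $x$ lies on a cycle, and one of these edges is in $Z$.

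Take a component of $H$ that does not contain $x$. It has more than $\Delta(F)$ vertices, so it has a vertex $y\notin N_F(x')$. By \eqref{eq:room} there is a $y'\in N_Z(y)-N_F(x)$. Exchange $xx'$ and $yy'$ for $xy'$ and $yx'$, which are non-edges of $G$. The component of $x$ stays connected without $xx'$, and every vertex of the other component can still reach $y$ or $y'$. So the two components merge, contrary to \ref{C1}.
\end{proof}

Assume for a contradiction that $H$ has a weak set. The complement of a weak set is weak, so there are disjoint critically weak sets $A$ and $B$. Take a shortest path in $H$ from $A$ to $B$, with ends $u\in A$ and $v\in B$. This path lies in the graph
\[M=H-E(H[A])-E(H[B]).\]
Let $C$ be the vertex set of the component of $M$ that contains it. Every edge of $H$ between $A$ and $B$ belongs to $M$, and so has both ends or neither end in $C$.

Let $a$ be the vertex that Lemma~\ref{lem:vertex} gives for $A$ and $u$, and let $b$ be the one it gives for $B$ and $v$. We say an ordered pair $(x,x')$ with $xx'\in E(Z[A])$ is \emph{safe in $A$} if
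\[x\in C,\qquad\text{or}\qquad x=a\ \text{ and }\ C\cap A\neq\{x'\}.\]
Pairs that are \emph{safe in $B$} are defined in the same way, with $B$ and $b$ in place of $A$ and $a$.

\begin{claim}\label{cl:safe}
If $(x,x')$ is safe in $A$ and $(y,y')$ is safe in $B$, then $xy'$ or $yx'$ is an edge of $G$.
\end{claim}
\begin{proof}
Otherwise we can exchange $xx'$ and $yy'$ for $xy'$ and $yx'$, which raises $d(A)$ by two. We show that every cut lowered by this exchange has at least $k+2$ edges in $H$, and so at least $k$ edges afterwards. The new graph is then connected and has a smaller sum in \ref{C2}, which is a contradiction.

Let $X$ be a set with $x,y'\in X$ and $x',y\in\overline{X}$. It splits both $A$ and $B$. By \eqref{eq:half}, its cut contains at least $(k+1)/2$ edges of $H[A]$ and at least $(k+1)/2$ edges of $H[B]$. If $X$ also splits $C$, then the cut contains an edge of $M$ as well, and $d(X)\geq k+2$.

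Otherwise $C\subseteq\overline{X}$ or $C\subseteq X$. Swapping the roles of $A$ and $B$ replaces $X$ by $\overline{X}$, so we may assume $C\subseteq\overline{X}$. Then $x\notin C$, and as $(x,x')$ is safe, we have $x=a$ and $C\cap A\neq\{x'\}$. The set $T=A-X$ omits $a$. It contains $(C\cap A)\cup\{x'\}$, and hence it contains $u$ and at least one other vertex. By Lemma~\ref{lem:vertex}, $d_A(T)>(k+1)/2$. Thus $d(X)>k+1$, as required.
\end{proof}

We finish by finding a vertex with too many neighbors in $F$. Since $N_H(a)\subseteq A$ and $N_H(b)\subseteq B$, every edge of $G$ from $a$ to $B$ or from $b$ to $A$ lies in $F$. By Claim~\ref{cl:safe}, there cannot be both a safe pair $(a,a')$ with $a'\notin N_F(b)$ and a safe pair $(b,b')$ with $b'\notin N_F(a)$. By symmetry, we may assume there is no pair of the first kind. So each $a'$ in the nonempty set $N_Z(a)-N_F(b)$ satisfies $C\cap A=\{a'\}$. As $u\in C\cap A$, this means
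\[N_Z(a)-N_F(b)=C\cap A=\{u\}.\]
Put $W=N_Z(a)-\{u\}$. The pair $(u,a)$ and the pairs $(a,w)$ with $w\in W$ are safe in $A$. We have $W\subseteq N_F(b)$ and $|W|\geq\delta(Z)-1\geq\Delta(F)$, so $W=N_F(b)$. In particular,
\begin{equation}\label{eq:nonedges}
ub\notin E(G)\qquad\text{and}\qquad ab\notin E(G).
\end{equation}

By \eqref{eq:room} there is a $z\in N_Z(b)-N_F(u)$, and $z$ lies in $B$. Suppose $z\notin C$. Then $(b,z)$ is safe in $B$, and $uz$ is an edge of neither $H$ nor $F$. Since $ab\notin E(G)$, the pairs $(u,a)$ and $(b,z)$ violate Claim~\ref{cl:safe}.

Hence $z\in C$, and $(z,b)$ is safe in $B$. Apply Claim~\ref{cl:safe} to this pair together with $(u,a)$, and then together with each $(a,w)$ for $w\in W$. By \eqref{eq:nonedges}, $z$ is adjacent in $G$ to every vertex of $W\cup\{a\}$. These vertices lie in $A-C$, so none of these edges is in $H$. Therefore
\[|N_F(z)|\geq|W|+1>\Delta(F).\]
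This contradiction shows that $H$ has no weak set. Thus $G-E(F)$ is maximally edge-connected.
\end{proof}

\end{document}
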